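# The conservative part and the big horospheric limit set: a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kaimanovich identified the conservative part of the boundary action of a discrete isometry group of a Gromov hyperbolic space with the big horospheric limit set. We give a one-page proof. The harder direction is reduced to the inequality $\limsup f+\limsup(-f)\ge0$. The proof uses no ergodic decomposition, cocycle identity or maximization over orbits. It also covers atoms and torsion.

## 1. The theorem

Let $X$ be a proper Gromov hyperbolic space, not necessarily geodesic, with a base point $o$. Let $G$ be a discrete, hence countable, group of isometries of $X$. The proof needs only three standard facts about $X$: the boundary $\partial X$ is separable and metrizable, its points are limits of points of $X$, and isometries extend to homeomorphisms of $X\cup\partial X$.

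We follow the definitions of [K]. For $\omega\in\partial X$ put
$$
\beta_\omega(x,y)=\limsup_{X\ni z\to\omega}\,[\,d(y,z)-d(x,z)\,],
\qquad b_g(\omega)=\beta_\omega(go,o).
$$
The **big horospheric limit set** is
$$
\Lambda=\{\omega:\ \text{for some } t\in\mathbb R,\ \ b_g(\omega)\ge t\ \text{ for infinitely many } g\in G\}.
$$
Section 4.4 checks that this agrees with the description by horoballs.

An **invariant quasi-conformal stream** is a family $(\lambda_x)_{x\in X}$ of equivalent finite measures on $\partial X$ such that, for some $D>0$ and $C\ge 0$,
$$
\lambda_{gx}=g\lambda_x,\qquad
\Big|\log\frac{d\lambda_x}{d\lambda_y}(\omega)-D\beta_\omega(x,y)\Big|\le C .
$$
We write $m=\lambda_o$.

A measurable set $A$ is **recurrent** if almost every $\omega\in A$ satisfies $g\omega\in A$ for some $g\neq e$. It is **infinitely recurrent** if this holds for infinitely many $g$. It is **wandering** if $A\cap gA=\varnothing$ for all $g\ne e$.

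The **conservative part** is an invariant set whose measurable subsets are all recurrent and whose complement is $GW$ for a wandering set $W$. It is unique mod 0, because a recurrent wandering set is null. The **infinitely conservative part** is the largest set, mod 0, whose measurable subsets are all infinitely recurrent. We do not assume that these parts exist: the proof constructs them.

Let $T\subset\partial X$ be the set of points with nontrivial stabilizer in $G$.

**Theorem.** *For every invariant quasi-conformal stream:*

**(a)** *The infinitely conservative part is $\Lambda$.*

**(b)** *The conservative part is $\Lambda\cup T$. Its complement is exactly $GW$ for a wandering Borel set $W$ that does not depend on the stream.*

**(c)** *The conservative part is $\Lambda$ (mod 0) if and only if $m(T\setminus\Lambda)=0$. This holds if the action is free mod 0, and it holds if $G$ is torsion-free.*

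The main theorem of [K] (§2.2 of the July 2008 version) says that $\Lambda$ is the conservative part for every non-atomic stream. Its proof first asserts that the action is free mod 0, on the ground that an isometry fixes at most two boundary points. For elliptic isometries this can fail, and the statement can fail with it (Section 4.3).

Part (c) proves that statement in every case in which it is true. Part (a) proves it with no extra hypothesis when "conservative" means returning infinitely often.

## 2. Earlier proofs and what is new

The theorem is due to Pommerenke [P] for Fuchsian groups and to Sullivan [S] for Kleinian groups, both for Lebesgue measure. Tukia [T] proved it for conformal measures of Möbius groups, and Kaimanovich [K] for quasi-conformal streams on Gromov hyperbolic spaces. Choi, Gekhtman, Yang and Zheng [CGYZ] identify the infinitely conservative part with the big horospheric limit set for groups with contracting elements, so the formulation (a) is not new. Miyachi's 2026 analogue for mapping class groups [Mi] uses Kaimanovich's criterion.

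Kaimanovich's proof goes through Rokhlin's classification of measurable partitions, the ergodic decomposition, and the Radon–Nikodym derivatives of conditional measures. Some of this is known to be avoidable. Hopf's criterion, which describes conservativity by the divergence of $\sum_g dgm/dm$, has a direct proof; see [A, Chapter 1] and [AP, §4]. That gives recurrence on $\Lambda$.

The harder direction remains. Off $\Lambda$ we know only that the terms of the series tend to zero, and we must deduce dissipativity. The shortest earlier argument I know for this is Kaimanovich's:

1. Replace $\beta$, which need not be a cocycle, by the Radon–Nikodym cocycle.
2. Use the cocycle identity to put weights on almost every orbit, well defined up to a common factor.
3. Take the finite nonempty set of points of maximal weight in each orbit.
4. Select one of these points measurably.

**What is new** is Step 1 below, which replaces items 1–3. It covers the complement of $\Lambda$ by countably many explicit sets, each meeting only finitely many of its translates. It compares each $g$ only with $g^{-1}$, so it needs no cocycle identity, even an approximate one, and no maximum. It involves no measure and holds at every point. This is why $W$ is independent of the stream. Part (a) needs no selection at all.

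The ingredients are classical. Inequality (1) below is a metric form of Ford's observation that a Möbius map sends the exterior of its isometric circle into the interior of the isometric circle of its inverse [F]. Our sets are Ford domains in which finitely many of the defining inequalities have been dropped. To my knowledge they have not been used for this theorem. Step 2 is the usual integral estimate behind Hopf's criterion, as in [AP, §4]. Step 3 is the usual patching of wandering sets.

## 3. Proof

Each $b_g$ is upper semicontinuous, so $\Lambda$ is Borel. It is invariant because $b_{hg}(h\omega)=\beta_\omega(go,h^{-1}o)$ differs from $b_g(\omega)$ by at most $d(o,ho)$. The set $T$ is invariant and is a countable union of closed sets.

Since $\limsup f+\limsup(-f)\ge0$ for any bounded function $f$,
$$
b_g(g\omega)+b_{g^{-1}}(\omega)=\beta_\omega(o,g^{-1}o)+\beta_\omega(g^{-1}o,o)\ \ge\ 0. \tag{1}
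$$
By the definition of a stream,
$$
m(g^{-1}A)=\lambda_{go}(A)\ \ge\ e^{-C}\int_A e^{Db_g}\,dm. \tag{2}
$$

**Step 1: finitely many returns off $\Lambda$.** For a finite set $K=K^{-1}\subset G$ let
$$
F_K=\{\omega:\ b_g(\omega)<0\ \text{ for all } g\notin K\}.
$$
If $\omega\notin\Lambda$, only finitely many $g$ have $b_g(\omega)\ge 0$. So the countably many Borel sets $F_K$ cover $\partial X\setminus\Lambda$. If $\omega$ and $g\omega$ both lay in $F_K$ with $g\notin K$, both terms on the left of (1) would be negative. Hence
$$
F_K\cap gF_K=\varnothing\qquad\text{for all } g\notin K. \tag{3}
$$

**Step 2: infinitely many returns on $\Lambda$.** Let $A$ be measurable, and let $A_n$ be the set of $\omega\in A$ with $\#\{g: g\omega\in A\}\le n$. This count is constant along orbits, so no point lies in $g^{-1}A_n$ for more than $n$ elements $g$. Summing (2) over $G$ gives
$$
\int_{A_n}\sum_{g}e^{Db_g}\,dm\ \le\ e^C\sum_g m(g^{-1}A_n)\ \le\ e^C n\,m(\partial X)<\infty. \tag{4}
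$$
The integrand is infinite on $\Lambda$. So if $A\subset\Lambda$, every $A_n$ is null, which means that $A$ is infinitely recurrent.

By (3), an infinitely recurrent subset of $F_K$ is null. A set whose measurable subsets are all infinitely recurrent therefore meets each $F_K$ in a null set, and so lies in $\Lambda$ mod 0. This proves (a).

**Step 3: the wandering set.** Every measurable subset of $\Lambda\cup T$ is recurrent, by Step 2 and the definition of $T$. Put $\Omega=\partial X\setminus(\Lambda\cup T)$ and fix a countable base for the topology of $\partial X$.

Each $\omega\in\Omega$ lies in some $F_K$. Since $\omega$ is moved by each of the finitely many $g\in K\setminus\{e\}$, it has a basic neighbourhood $U$ with $U\cap gU=\varnothing$ for these $g$. By (3), the set $\Omega\cap F_K\cap U$ is wandering. So $\Omega$ is a union of wandering Borel sets $V_1,V_2,\dots$. Put
$$
W=\bigcup_j\Big(V_j\setminus\bigcup_{i<j}GV_i\Big).
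$$
Each orbit in $\Omega$ meets $W$ exactly once, namely in the first $V_j$ that it visits. As $G$ acts freely on $\Omega$, the set $W$ is wandering and $GW=\Omega$. No measure entered its construction. This proves (b).

The equivalence in (c) follows from (b), and so does the case of an action that is free mod 0. Finally, by (3) the stabilizer of a point of $F_K$ lies in $K$, so it is finite. If $G$ is torsion-free, this gives $T\subset\Lambda$. ∎

## 4. Complements

Nothing in this section is used in the proof above.

### 4.1. The Poincaré–Busemann series

The same two steps give Kaimanovich's corollary on the Poincaré–Busemann series. They also show that the single level $t=0$ suffices almost everywhere, whatever the constant $C$ is.

**Corollary.** *The three sets*
$$
\{\omega: b_g(\omega)\ge0\text{ for infinitely many }g\}\ \subset\ \Lambda\ \subset\ \Big\{\omega:\sum_g e^{Db_g(\omega)}=\infty\Big\}
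$$
*coincide mod 0.*

*Proof.* The complement of the first set is $\bigcup_K F_K$. For $A=F_K$ and $n=\#K$ we have $A_n=A$ by (3). So the series converges almost everywhere on $F_K$ by (4). ∎

### 4.2. General nonsingular actions

The proof also gives the general Radon–Nikodym criterion of [K]. Criteria of this kind go back to Maharam [Ma]; see also [AP].

**Proposition.** *Let a countable group $G$ act freely on a standard probability space $(Y,m)$, preserving the measure class. The conservative part is, mod 0, the set of $y$ such that, for some $t>0$, we have $(dgm/dm)(y)\ge t$ for infinitely many $g$. It is also, mod 0, the set where $\sum_g dgm/dm=\infty$.*

*Proof.* Take $b_g=\log (dgm/dm)$, $D=1$ and $C=0$. Then (2) is an equality. After an invariant null set is discarded, the chain rule shows that (1) is an equality and that $\Lambda$ is invariant. Steps 1 and 2 and the Corollary apply unchanged.

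In Step 3, replace the base by a countable algebra of measurable sets that separates points. Given $y\in F_K$, choose for each $g\in K\setminus\{e\}$ a set $B_g$ in this algebra with $y\in B_g$ and $gy\notin B_g$. Then $U=\bigcap_g(B_g\setminus g^{-1}B_g)$ contains $y$ and satisfies $U\cap gU=\varnothing$ for these $g$. Only countably many such sets $U$ arise, so the rest of Step 3 applies. ∎

### 4.3. The set $T$ cannot be omitted from (b)

Let $X=\mathbb H^3=\{(z,h):z\in\mathbb C,\ h>0\}$ and $o=(0,1)$. Let $G\cong\mathbb Z\times\mathbb Z/2$ be generated by $(z,h)\mapsto(z+1,h)$ and $(z,h)\mapsto(\bar z,h)$.

Put $p((z,h),\xi)=h/(|z-\xi|^2+h^2)$, so that $\beta_\xi(x,y)=\log\big(p(x,\xi)/p(y,\xi)\big)$. The measures $d\lambda_x=p(x,\xi)\,d\xi$ on $\mathbb R\subset\partial X$ form a non-atomic invariant stream with $D=1$ and $C=0$.

The orbit of $o$ is $\{(n,1):n\in\mathbb Z\}$, and $p((n,1),\xi)\to0$ as $|n|\to\infty$ for every $\xi\in\mathbb R$. Hence $m(\Lambda)=0$. But the reflection fixes $\mathbb R$ pointwise, so every measurable set is recurrent and the conservative part has full measure.

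### 4.4. The description of $\Lambda$ by horoballs

Our definition of $\Lambda$ is the one in the introduction of [K], and the one used in its proof. That paper also describes $\Lambda$ as the set of $\omega$ for which some horoball $\{x:\beta_\omega(q,x)\le0\}$, $q\in X$, contains infinitely many points of $Go$. We check that the two agree when $\partial X$ has at least two points, as it does whenever it carries a nonzero non-atomic measure.

The stabilizer of $o$ is finite, so it does not matter whether we count group elements or orbit points. If $\beta_\omega(q,x)\le0$, then $\beta_\omega(x,q)\ge0$, and so $\beta_\omega(x,o)\ge-d(o,q)$. This gives one inclusion.

For the other, we show that $\{x:\beta_\omega(x,o)\ge t\}$ lies in a horoball. Let $\delta$ be the hyperbolicity constant. In terms of the Gromov product,
$$
d(o,z)-d(x,z)=2(x|z)_o-d(o,x).
$$
As $z,z'\to\omega$ we have $(z|z')_o\to\infty$, while $(x|z)_o$ and $(x|z')_o$ are at most $d(o,x)$. Hyperbolicity then gives $|(x|z)_o-(x|z')_o|\le\delta$ for $z,z'$ near $\omega$. Hence
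$$
\beta_\omega(o,x)\le2\delta-\beta_\omega(x,o).
$$
Now choose a boundary point $\omega'\ne\omega$. There is $M$ such that $(q|z)_o\le M$ for all $q$ near $\omega'$ and $z$ near $\omega$. For such $q$, and for all $x$ with $\beta_\omega(x,o)\ge t$,
$$
\beta_\omega(q,x)\le\beta_\omega(q,o)+\beta_\omega(o,x)\le 2M-d(o,q)+2\delta-t.
$$
The right side is negative once $q$ is close enough to $\omega'$. ∎
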